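\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\bA}{\overline{\mathcal A}}
\newcommand{\al}{{\alpha}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dl}{D_{\rm loc}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[On the local derivations of a hyperplane arrangement]
{On the local derivations of a hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

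\begin{abstract}
Dimca proved that the local derivations of an arrangement $\A$ of $d$ lines span $D_0(\A)_j$ for $j\geq d-3$. We extend this result to all dimensions and all degrees. For an essential arrangement of $d$ hyperplanes in $\C^\ell$, the derivations coming from the proper localizations span $D_0(\A)_j$ for $j\geq d-\ell$. This bound is optimal for each arrangement, unless they span in every degree, and we describe the quotient in all lower degrees, see Theorems \ref{thmA} and \ref{thmL}. The main tool is a direct sum decomposition indexed by the flats, see Theorem \ref{thmB}. The Hilbert series of the module generated by the local derivations is given by the Tutte polynomial, see Theorem \ref{thmH}. Finally, Theorem \ref{thmC} disproves Dimca's conjecture on covering the multiple points of a line arrangement by lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\C^\ell$ have coordinates $x_1,\ldots,x_\ell$ and standard basis $\partial_1,\ldots,\partial_\ell$, and set $S=\C[x_1,\ldots,x_\ell]$. Let
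$$\A: f=\al_1\cdots\al_d=0$$
be an arrangement of $d$ distinct hyperplanes $H_i=\ker\al_i$. We assume that $\A$ is essential, i.e. $\bigcap_i H_i=0$. The module of logarithmic $q$-derivations is
$$D^q(\A)=\{\theta\in S\otimes\Lambda^qV : \al_i \text{ divides } \iota_{\al_i}\theta \text{ for all } i\},$$
where $\iota$ denotes the contraction. It is graded by the degree of the coefficients. For $q=0$ we get $S$, and for $q=1$ we get
$$D(\A)=SE\oplus D_0(\A),$$
where $E=\sum_a x_a\partial_a$ and $D_0(\A)$ consists of the derivations $\theta$ with $\theta(f)=0$. We write $\pr:D(\A)\to D_0(\A)$ for the projection.

A {\it flat} is an intersection $X$ of hyperplanes of $\A$, the cases $X=V$ and $X=0$ included. Let $\A_X:f_{1X}=0$ be the arrangement of the $m_X$ hyperplanes containing $X$, write $f=f_{1X}f_{2X}$, and let $\bA_X$ be the essential arrangement induced by $\A_X$ in $V/X$. The flats of dimension one are called the {\it points} of $\A$ and are denoted by $p$. A nonzero vector $D_p\in p$ is a constant derivation killing $f_{1p}$, and it gives the {\it local derivation}
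$$\tilde D_p=\pr(f_{2p}D_p)=f_{2p}D_p-\frac{D_p(f_{2p})}{d}E\in D_0(\A)_{d-m_p},$$
see \cite[Theorem 1.3]{Dim} for $\ell=3$ and \cite[Remark 1.2]{BT} for any $\ell$. Let $\Dl(\A)\subset D_0(\A)$ be the submodule generated by all the $\tilde D_p$.

For $\ell=3$, that is for line arrangements in $\PP^2$, Dimca showed in \cite[Theorems 1.1, 1.4 and 1.6]{Dim} that
\begin{equation}\label{eqDim}
D_0(\A)_j=\Dl(\A)_j \quad\text{for } j\geq d-3,
\end{equation}
that $D_0(\A)_{d-3}=\bigoplus_pS_{m_p-3}\tilde D_p$, and that the intersection lattice determines $\dim D_0(\A)_j$ for $j\geq d-3$, but not for $j=d-4$. See \cite{DP} for applications to Ziegler pairs. In higher dimension the regularity of $D(\A)$ is known to be at most $d-\ell+1$, see \cite[Proposition 1.3]{Sa} and \cite{Abe}, which extend \cite{Sch}. This bounds the degrees of the generators, but does not construct them.

Here we treat all $\ell$ and all $j$. For $\ell\geq4$ the equality \eqref{eqDim} may fail in every large degree, see Corollary \ref{corH}, so one has to use all the derivations of the localizations $\A_p$. We set
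$$Q(\A)=D_0(\A)\Big/\sum_p\pr\big(f_{2p}D(\A_p)\big).$$
We will see that $Q(\A)=D_0(\A)/\Dl(\A)$ when $\ell=3$. For a subset $A$ of $[d]=\{1,\ldots,d\}$ put
$$X(A)=\bigcap_{i\in A}H_i \quad\text{and}\quad F_A=\prod_{i\notin A}\al_i .$$
Let $P(\A)$ be the vector space spanned by the $F_A$ with $X(A)=0$. This is the central zonotopal space, see \cite{HR}, and it lives in degrees $\leq d-\ell$. Define the finite dimensional spaces
$$Z^q(\A)=D^q(\A)\cap\big(P(\A)\otimes\Lambda^qV\big) \quad\text{and}\quad \Sigma(\A)=Z^2(\A)_{d-\ell}.$$
We can now state the main theorem.

\begin{thm}\label{thmA}
Let $\A$ be any essential arrangement of $d$ hyperplanes in $\C^\ell$, with $\ell\geq3$.
\begin{enumerate}
\item For every $j\geq d-\ell$ one has $Q(\A)_j=0$, that is
\begin{equation}\label{eqA}
D_0(\A)_j=\sum_p\pr\big(f_{2p}D(\A_p)_{j+m_p-d}\big).
\end{equation}

\item The socle of the $S$-module $Q(\A)$ is $Q(\A)_{d-\ell-1}$, and this space is isomorphic to $\Sigma(\A)$. Hence, if $\Sigma(\A)=0$, then \eqref{eqA} holds for all $j$. Otherwise the degrees in which it fails form an interval ending at $d-\ell-1$. The second case occurs for every $\ell\geq 3$.

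\item For every $k\geq1$, the space $Q(\A)_{d-\ell-1-k}$ is isomorphic to the space of linear maps $\phi:S_k\to\Sigma(\A)$ such that, for all $h\in S_{k-1}$ and all $i$,
\begin{equation}\label{eqphi}
\al_i \text{ divides } \phi(\al_ih) \quad\text{and}\quad \sum_a\partial_a\wedge\phi(x_ah)=0.
\end{equation}
\end{enumerate}
\end{thm}

The proof is constructive. For instance, the derivations missing from \eqref{eqA} in degree $d-\ell-1$ are the divergences \eqref{eqnabla} of the elements of $\Sigma(\A)$.

Theorem \ref{thmA} rests on a direct sum decomposition which holds in all degrees. For each flat $X$ we fix a complement, $V=X\oplus X'$. Then $S=\C[X]\otimes\C[X']$, and we regard $\bA_X$ as an arrangement in $X'$.

\begin{thm}\label{thmB}
For any essential arrangement $\A$ and any $q$, there is a decomposition of graded vector spaces
$$D^q(\A)=\bigoplus_X\ \bigoplus_{a+b=q}f_{2X}\cdot\big(\C[X]\otimes Z^a(\bA_X)\otimes\Lambda^bX\big),$$
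where $X$ runs through all the flats of $\A$.
\end{thm}

Using it, we split the Hilbert series of $D_0(\A)$ into a combinatorial term and correction terms with nonnegative coefficients. Recall that the Tutte polynomial of $\A$ is
$$T(x,y)=\sum_{A\subset[d]}(x-1)^{\dim X(A)}(y-1)^{|A|-\codim X(A)}.$$

\begin{thm}\label{thmH}
Let $\A$ be as in Theorem \ref{thmA}.
\begin{enumerate}
\item The intersection lattice determines $\dim\Dl(\A)_j$ for all $j$. Namely,
$$\Hilb(\Dl(\A))=t^{d-\ell+1}\left(\frac1{1-t}\,\frac{\partial T}{\partial x}\Big(\frac1{1-t},\frac1t\Big)-T\Big(\frac1{1-t},0\Big)\right).$$
\item One has
$$\Hilb(D_0(\A))=\Hilb(\Dl(\A))+\sum_{\codim X\geq3}\frac{t^{d-m_X}\Hilb(Q(\bA_X))}{(1-t)^{\dim X}}.$$
\end{enumerate}
\end{thm}

In particular, the coefficients in (1) are lower bounds for $\dim D_0(\A)_j$, which extends \cite[Corollary 1.5]{Dim}. We also learn exactly when the derivations $\tilde D_p$ alone are enough.

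\begin{cor}\label{corH}
Let $\A$ be as in Theorem \ref{thmA}.
\begin{enumerate}
\item The following conditions are equivalent.
\begin{enumerate}
\item $D_0(\A)_j=\Dl(\A)_j$ for all $j\geq d-\ell$.
\item $D_0(\A)_j=\Dl(\A)_j$ for some $j\geq d-3$.
\item $\Sigma(\bA_X)=0$ for all flats $X\neq0$ with $\codim X\geq3$.
\end{enumerate}
\item $D_0(\A)=\Dl(\A)$ if and only if these conditions hold and $\Sigma(\A)=0$.
\item For every $\ell\geq4$ there are two essential arrangements in $\C^\ell$ with isomorphic intersection lattices, for which $\dim D_0(\A)_j$ takes different values for every $j\geq d-\ell-1$.
\end{enumerate}
\end{cor}

For $\ell=3$ the condition (c) is empty, and we get \eqref{eqDim} back. In this case the remaining degrees $j\leq d-4$ have a simple description. For $k\geq0$ and a multiple point $p$, set
$$R_p^k=\Big\{(\rho_i)\in\bigoplus_{H_i\supset p}\Sym^kH_i \ :\ \sum_i\rho_i\otimes\al_i=0 \text{ in } \Sym^kV\otimes V^*\Big\}.$$
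Thus $R_p^0\subset\C^d$ is the space of linear relations among the equations of the lines through $p$. It has dimension $m_p-2$.

\begin{thm}\label{thmL}
Let $\A$ be an arrangement of $d$ lines in $\PP^2$, not all concurrent.
\begin{enumerate}
\item For every $k\geq0$ there is an exact sequence
$$0\to\bigoplus_pS_{m_p-4-k}\tilde D_p\to D_0(\A)_{d-4-k}\to\bigoplus_pR_p^k\to\bigoplus_{i=1}^d\Sym^kH_i,$$
where the last map is the sum of the inclusions.
\item The local derivations generate the whole module $D_0(\A)$ if and only if the sum of the subspaces $R_p^0\subset\C^d$ is direct. If it is not direct, for instance if $\sum_p(m_p-2)>d-3$, then they do not span $D_0(\A)_{d-4}$.
\end{enumerate}
\end{thm}

The spaces $R_p^0$ are familiar from the theory of formal arrangements, see \cite{BrT}. DiPasquale, Sidman and Traves \cite{DST} related the linear relations which are not in $\sum_pR_p^0$ to the top degree syzygies of $D_0(\A)$. Their work is the closest predecessor of the case $k=0$ above.

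Let now $d_1$ be the least degree of a nonzero element of $D_0(\A)$, for a line arrangement $\A$. Its multiple points lie on a curve of degree at most $d_1+1$, see \cite[Corollary 1.13]{Dim}. If $N$ is the least number of lines in $\PP^2$ needed to cover these points, then \cite[Conjecture 1.14]{Dim} predicts that $N\leq d_1+1$. This is false, even up to an additive constant.

\begin{thm}\label{thmC}
For $n\geq2$, the extended Catalan arrangement
$$\CC_n:\ z\prod_{k=-n}^n(x-kz)(y-kz)(x+y-kz)=0$$
has $d_1=3n+1$ and $N=4n$. In particular $N>d_1+1$ for all $n\geq3$.
\end{thm}

Theorem \ref{thmB} is proved in Section 2, by applying a partial fraction decomposition to the coefficients of a derivation. In Section 3 we combine it with Cartan's formula to get Theorem \ref{thmA}. The Hilbert series are computed in Section 4, and line arrangements are treated in Section 5. Section 6, which is independent of the others, contains the proof of Theorem \ref{thmC}.

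\section{Partial fractions and the proof of Theorem \ref{thmB}}

In Sections 2 and 3 we allow any $\ell\geq1$. For a flat $X$, let $P_X$ be the span of the $F_A$ with $X(A)=X$, so that
$$P_X=f_{2X}P(\bA_X).$$
A subset $I\subset[d]$ is {\it independent} if the $\al_i$, $i\in I$, are linearly independent. In this case let $e(I)$ be the set of those $i\notin I$ for which $\al_i$ is in the span of $\{\al_k:k\in I,\ k>i\}$, and put $b_I=F_{I\cup e(I)}$.

For $A\subset[d]$, let $I(A)$ be the set of those $i\in A$ for which $\al_i$ is not in the span of $\{\al_k:k\in A,\ k>i\}$. It is independent, and replacing $A$ by $I(A)$ does not change any of these spans. It follows that $X(I(A))=X(A)$ and that, for $I$ independent,
\begin{equation}\label{eqint}
I(A)=I \iff I\subset A\subset I\cup e(I).
\end{equation}

The next lemma is the case of simple poles of the partial fraction decomposition along an arrangement, see \cite{BV,HT}. For the basis $b_I$ see \cite{Be,HR}. We give a proof, since the property (2) is crucial for us.

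\begin{lem}\label{lemPF}
The following hold.
\begin{enumerate}
\item The $b_I$ with $X(I)=X$ form a basis of $P_X$, and the multiplication gives an isomorphism
$$\bigoplus_X\C[X]\otimes P_X\to S.$$
\item Let $\pi_X$ be the projection of $S$ onto the summand $\C[X]P_X$. For any $B\subset[d]$ one has $\pi_X(F_BS)\subset F_BS$, and $\pi_X(F_BS)=0$ unless $X\supset X(B)$. In particular, $\pi_X(\al_iS)\subset\al_iS$, and $\pi_X(f_{2Y}S)=0$ for any flat $Y\not\subset X$.
\end{enumerate}
\end{lem}

\proof
We have $S=\C[X(B)]+\sum_{i\in B}\al_iS$, and $\al_iF_B=F_{B\setminus\{i\}}$ for $i\in B$. Induction on $|B|$ gives
\begin{equation}\label{eqFB}
F_BS=\sum_{A\subset B}\C[X(A)]F_A .
\end{equation}
For $B=[d]$ this says that the map in (1) is onto.

Next take $A\subset[d]$ and $I=I(A)$. If $A\neq I\cup e(I)$, choose $i\in e(I)\setminus A$ and write $\al_i=\sum c_k\al_k$, with $k\in I$, $k>i$ and all $c_k\neq0$. Then
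$$F_A=\al_iF_{A\cup\{i\}}=\sum c_kF_{(A\cup\{i\})\setminus\{k\}}.$$
Each set on the right defines the same flat as $A$ and has a smaller sum of elements. By induction, the $b_I$ with $X(I)=X$ span $P_X$. Hence $\bigoplus_I\C[X(I)]b_I\to S$ is onto. By \eqref{eqint}, the Hilbert series of its source is
$$\sum_I\frac{t^{d-|I|-|e(I)|}}{(1-t)^{\ell-|I|}}=\frac1{(1-t)^\ell}\sum_{A\subset[d]}(1-t)^{|A|}t^{d-|A|}=\frac1{(1-t)^\ell}.$$
So this map is bijective, and (1) follows. Now (2) is a consequence of \eqref{eqFB}, since the term $\C[X(A)]F_A$ lies in the summand indexed by $X(A)\supset X(B)$.
\endproof

\subsection{The proof of Theorem \ref{thmB}}
Let $\pi_X$ act on $S\otimes\Lambda^qV$ through the coefficients. It commutes with the constant operators $\iota_{\al_i}$, and it preserves the divisibility by $\al_i$ by Lemma \ref{lemPF} (2). Therefore
\begin{equation}\label{eqstab}
\pi_X(D^q(\A))\subset D^q(\A),
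\end{equation}
and $D^q(\A)$ is the direct sum of its intersections with the spaces $\C[X]P_X\otimes\Lambda^qV$.

To find these intersections, take a bihomogeneous basis $(v_s)$ of $\C[X]\otimes\Lambda^\bullet X$. An element of $\C[X]P_X\otimes\Lambda^qV$ has a unique expression
$$\theta=f_{2X}\sum_s\zeta_s\wedge v_s, \qquad \zeta_s\in P(\bA_X)\otimes\Lambda^\bullet X'.$$
If $H_i\not\supset X$, then $\al_i$ divides $f_{2X}$ and hence $\iota_{\al_i}\theta$. If $H_i\supset X$, then $\iota_{\al_i}v_s=0$, while $\al_i$ belongs to $\C[X']$ and is prime to $f_{2X}$. In this case $\al_i$ divides $\iota_{\al_i}\theta$ exactly when it divides every $\iota_{\al_i}\zeta_s$. So $\theta\in D^q(\A)$ if and only if all the $\zeta_s$ are in $Z^\bullet(\bA_X)$.
\qed

\medskip

From now on $\pi:S\to P(\A)$ is the projection for the flat $X=0$, and $J=J(\A)$ is the ideal generated by the polynomials $f_{2p}$.

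\begin{cor}\label{corB}
One has $\ker\pi=J$ and, for any $q$,
$$\sum_pf_{2p}D^q(\A_p)=D^q(\A)\cap(J\otimes\Lambda^qV).$$
Hence the quotient $C^q=D^q(\A)/\sum_pf_{2p}D^q(\A_p)$ is a submodule of $(S/J)\otimes\Lambda^qV$, and $\pi$ induces an isomorphism of graded vector spaces $C^q\cong Z^q(\A)$.
\end{cor}

\proof
Lemma \ref{lemPF} (2) gives $\pi(J)=0$. Any flat $X\neq0$ contains a point $p$, and then $f_{2p}$ divides all the elements of $\C[X]P_X$. So $\ker\pi=J$.

Note that $f_{2p}D^q(\A_p)$ is the set of elements of $D^q(\A)$ which are divisible by $f_{2p}$. This gives one inclusion. Conversely, if $\theta\in D^q(\A)$ and $\pi(\theta)=0$, then $\theta=\sum_{X\neq0}\pi_X(\theta)$. Each term is in $D^q(\A)$ by \eqref{eqstab} and is divisible by some $f_{2p}$. The last claim follows, using \eqref{eqstab} for $X=0$.
\endproof

\begin{rk}
The arguments of this section work over any field. They also apply to multiarrangements, if each linear form is repeated according to its multiplicity. Indeed, the required powers of the linear forms are then among the $F_B$ in Lemma \ref{lemPF} (2).
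\end{rk}

\section{The proof of Theorem \ref{thmA}}

For $\theta\in D^q(\A)$ we consider the divergence
\begin{equation}\label{eqnabla}
\nabla\theta=f\sum_a\frac{\partial}{\partial x_a}\Big(\frac{\iota_{x_a}\theta}{f}\Big)=\sum_a\frac{\partial(\iota_{x_a}\theta)}{\partial x_a}-\sum_i\frac{\iota_{\al_i}\theta}{\al_i}.
\end{equation}
If one identifies $D^q(\A)$ with the module of logarithmic $(\ell-q)$-forms, then $\nabla$ and $E\wedge$ become, up to sign, the exterior derivative and the contraction with $E$. The identity \eqref{eqCartan} below is then Cartan's formula.

\begin{lem}\label{lemK}
The operators $E\wedge$ and $\nabla$ induce maps $C^q_j\to C^{q+1}_{j+1}$ and $C^q_j\to C^{q-1}_{j-1}$. For $\theta\in D^q(\A)_j$ one has
\begin{equation}\label{eqCartan}
\nabla(E\wedge\theta)+E\wedge\nabla\theta=(j-d+\ell-q)\theta,
\end{equation}
and if $\al_i$ divides $\theta$, then it divides $\nabla\theta$. The sequence of $S$-modules
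\begin{equation}\label{eqK}
0\to(S/J)_{d-\ell}\to C^0\xrightarrow{E\wedge}C^1\xrightarrow{E\wedge}C^2\xrightarrow{E\wedge}C^3\to\cdots
\end{equation}
is exact.
\end{lem}

\proof
The equality $\iota_{\al_i}(E\wedge\theta)=\al_i\theta-E\wedge\iota_{\al_i}\theta$ shows that $E\wedge\theta\in D^{q+1}(\A)$. The second expression in \eqref{eqnabla} shows that $\nabla\theta$ has polynomial coefficients. By the first one, $\iota_{\al_i}\nabla\theta/f$ is a combination of derivatives of the coefficients of $\iota_{\al_i}\theta/f$, so it has no pole along $H_i$. Thus $\nabla\theta\in D^{q-1}(\A)$. In the same way, if $\theta/f$ has no pole along $H_i$, then neither has $\nabla\theta/f$. Both operators therefore preserve the divisibility by $f_{2p}$, and they pass to $C^\bullet$.

The coefficients of $\xi=\theta/f$ are homogeneous of degree $j-d$. Hence
$$\sum_a\frac{\partial}{\partial x_a}\big(x_a\xi-E\wedge\iota_{x_a}\xi\big)=(\ell+j-d)\xi-q\xi-E\wedge\sum_a\frac{\partial(\iota_{x_a}\xi)}{\partial x_a},$$
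which is \eqref{eqCartan}. By Corollary \ref{corB} we have $C^q_j=0$ for $j>d-\ell$. For $j\leq d-\ell$ the scalar in \eqref{eqCartan} is nonzero, except when $q=0$ and $j=d-\ell$. So the complex $(C^\bullet,E\wedge)$ is exact except at $C^0_{d-\ell}=(S/J)_{d-\ell}$, where the differential is zero.
\endproof

Let $W=P(\A)_{d-\ell}$. For $k\geq0$, let $\Phi_k$ be the space of linear maps $\phi:S_k\to W$ such that $\al_i$ divides $\phi(\al_ih)$ for all $i$ and all $h\in S_{k-1}$. By Lemma \ref{lemPF} (2), any $g\in P(\A)_{d-\ell-k}$ gives an element $\phi_g\in\Phi_k$, namely $\phi_g(h)=\pi(hg)$.

\begin{lem}\label{lemI}
The map $g\mapsto\phi_g$ is an isomorphism $P(\A)_{d-\ell-k}\to\Phi_k$. Moreover, $\al_i$ divides $g$ if and only if it divides all the values of $\phi_g$. In particular, the socle of $S/J$ is $(S/J)_{d-\ell}$.
\end{lem}

The last claim is a known property of zonotopal algebras.

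\proof
We use induction on $k$, the case $k=0$ being trivial. Let $k\geq1$ and $\phi\in\Phi_k$. For $\lambda\in S_1$, the map $h\mapsto\phi(\lambda h)$ is in $\Phi_{k-1}$. So there is a unique $\theta\in P(\A)_{d-\ell-k+1}\otimes V$ with
$$\phi(\lambda h)=\pi(h\,\theta(\lambda)) \quad\text{for all } \lambda\in S_1,\ h\in S_{k-1}.$$
Taking $\lambda=\al_i$ and using the divisibility claim for $k-1$, we see that $\theta\in D(\A)$.

For $\lambda,\mu\in S_1$ we have $\pi(\mu\theta(\lambda))=\pi(\lambda\theta(\mu))$. Indeed, for $k=1$ both sides vanish for degree reasons, and for $k\geq2$ both correspond to the element $h\mapsto\phi(\lambda\mu h)$ of $\Phi_{k-2}$. Hence $E\wedge\theta=0$ in $C^2$. By \eqref{eqCartan} we get $\theta=gE$ in $C^1$, where
\begin{equation}\label{eqg}
g=-\frac1k\,\pi(\nabla\theta).
\end{equation}
Thus $\theta(\lambda)\equiv\lambda g$ modulo $J$, and $\phi=\phi_g$. If also $\phi=\phi_{g'}$, then $\theta=g'E$ in $C^1$ by the uniqueness of $\theta$. Since $\nabla(g'E)=-kg'$, we get $g'=g$.

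If $\al_i$ divides all the values of $\phi$, then it divides $\theta$ by induction. It then divides $g$, by \eqref{eqg} and Lemmas \ref{lemK} and \ref{lemPF} (2). The converse follows from Lemma \ref{lemPF} (2). Finally, the injectivity of $g\mapsto\phi_g$ says that no nonzero element of $(S/J)_{d-\ell-k}$ is killed by $S_k$. This gives the socle.
\endproof

\subsection{The proof of Theorem \ref{thmA}}
By definition, $Q(\A)$ is the cokernel of $E\wedge:C^0\to C^1$. So \eqref{eqK} shows that the $S$-linear map $E\wedge$ induces isomorphisms
\begin{equation}\label{eqQ}
Q(\A)_j\cong\ker\big(E\wedge:C^2_{j+1}\to C^3_{j+2}\big).
\end{equation}
For $j\geq d-\ell$ we have $C^2_{j+1}=0$, and this proves (1).

For $j=d-\ell-1$ we have $C^3_{j+2}=0$, so $Q(\A)_j\cong C^2_{d-\ell}\cong\Sigma(\A)$. By \eqref{eqCartan}, the inverse sends $\xi\in\Sigma(\A)$ to the class of $-\frac12\nabla\xi$. As $C^2\subset(S/J)\otimes\Lambda^2V$, Lemma \ref{lemI} shows that $Q(\A)$ has no socle in degrees $j<d-\ell-1$. For such $j$, therefore, $Q(\A)_j\neq0$ implies $Q(\A)_{j+1}\neq0$.

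To finish (2), consider the essential braid arrangement of rank $\ell\geq3$. It is free with exponents $1,2,\ldots,\ell$, see \cite{OT}, so $D_0(\A)_2\neq0$. Its points correspond to the partitions of a set of $\ell+1$ elements into two blocks. If one block has size $a$, then $\deg f_{2p}=a(\ell+1-a)\geq3$. Hence $Q(\A)_2\neq0$.

For (3), apply Lemma \ref{lemI} to each coefficient. The elements $\xi$ of $P(\A)_{d-\ell-k}\otimes\Lambda^2V$ correspond, by $\phi(h)=\pi(h\xi)$, to the linear maps $\phi:S_k\to W\otimes\Lambda^2V$ satisfying the first condition in \eqref{eqphi}. By the divisibility claim in that lemma, $\xi\in Z^2(\A)$ if and only if $\phi$ takes values in $\Sigma(\A)$. For $h\in S_{k-1}$ we have
$$\pi(hE\wedge\xi)=\sum_a\partial_a\wedge\phi(x_ah).$$
By Lemma \ref{lemI} for $k-1$, the second condition in \eqref{eqphi} is thus equivalent to $E\wedge\xi=0$ in $C^3$. We conclude using \eqref{eqQ}.
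\qed

\medskip

We record two more facts. Let $P^-(\A)$ be the part of $P(\A)$ of degree $<d-\ell$. Then \eqref{eqK} gives
\begin{equation}\label{eqZ1}
\Hilb(Z^1(\A))=t\Hilb(P^-(\A))+\Hilb(Q(\A)).
\end{equation}
Next, $C^\ell=0$, because $D^\ell(\A)=fS\otimes\Lambda^\ell V$ and $f\in J$. By \eqref{eqQ},
\begin{equation}\label{eqrk2}
Q(\A)=0 \quad\text{if } \ell\leq2.
\end{equation}
Both formulas hold also for the empty arrangement in $\C^0$, with all terms equal to zero.

\section{The proof of Theorem \ref{thmH} and of Corollary \ref{corH}}

Let $M=\sum_pSf_{2p}D_p\subset D(\A)$, so that $\Dl(\A)\cong M/(M\cap SE)$. Write $P_X=W_X\oplus P_X^-$, where $P_X^-=f_{2X}P^-(\bA_X)$ and $W_X$ is the part of degree $d-\codim X$. The space $W_X$ is spanned by the $F_I$ with $I$ independent and $X(I)=X$. The next lemma, together with Lemma \ref{lemPF} (1), gives explicit bases of $M$ and $M\cap SE$.

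\begin{lem}\label{lemM}
One has
$$M=\bigoplus_X\C[X]P_X\otimes X \quad\text{and}\quad M\cap SE=\Big(\bigoplus_X\C[X]W_X\Big)E.$$
\end{lem}

\proof
Let $B$ be an independent set of size $\ell$, and let $(v_i)_{i\in B}$ be the basis of $V$ dual to $(\al_i)_{i\in B}$. Then $v_i$ spans the point $X(B\setminus\{i\})$. Since any independent set is contained in such a $B$, every flat $X$ is spanned by the points $p\subset X$. For these points $f_{2p}$ divides $f_{2X}$, so $\C[X]P_X\otimes X\subset M$. Conversely, $\pi_X(Sf_{2p}D_p)=0$ unless $p\subset X$, by Lemma \ref{lemPF} (2). This proves the first equality.

With the same notation,
$$F_BE=F_B\sum_{i\in B}\al_iv_i=\sum_{i\in B}F_{B\setminus\{i\}}v_i\in M.$$
Hence $F_IE\in M$ for all independent $I$, which is the inclusion $\supset$ in the second equality.

It remains to show that $gE\notin M$ for any nonzero $g=\sum_Yg_Y$ with $g_Y\in\C[Y]P_Y^-$. Suppose that $gE\in M$, and choose $X$ minimal for inclusion with $g_X\neq0$. Let $\lambda$ be a linear form vanishing on $X$. By the first equality, $\pi_X(\lambda g)=0$. By Lemma \ref{lemPF} (2) and the choice of $X$, this means that $\pi_X(\lambda g_X)=0$. Write
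$$g_X=f_{2X}\sum_sh_sg_s,$$
with $g_s\in P^-(\bA_X)$ and with $h_s\in\C[X]$ linearly independent. Let $\bar\pi:\C[X']\to P(\bA_X)$ be the projection with kernel $J(\bA_X)$. The ideal $f_{2X}J(\bA_X)S$ is generated by polynomials $f_{2Y}$ with $Y\supsetneq X$, so it is killed by $\pi_X$. Therefore
$$0=\pi_X(\lambda g_X)=f_{2X}\sum_sh_s\bar\pi(\lambda g_s).$$
It follows that $\lambda g_s\in J(\bA_X)$ for all $s$ and all linear forms $\lambda\in\C[X']$. The description of the socle in Lemma \ref{lemI}, applied to $\bA_X$, gives $g_s=0$ for all $s$. This contradicts $g_X\neq0$.
\endproof

\subsection{The proof of Theorem \ref{thmH}}
By \eqref{eqint} we have
$$T(x,y)=\sum_I(x-1)^{\ell-|I|}y^{|e(I)|},$$
the sum being over the independent sets. Put $x=1/(1-t)$, so that $x-1=tx$. Then
$$\Hilb\big(\C[X(I)]b_I\big)=t^{d-\ell}(x-1)^{\ell-|I|}t^{-|e(I)|}.$$
Moreover $\dim X(I)=\ell-|I|$, and $b_I\in W_{X(I)}$ exactly when $e(I)=\emptyset$. Lemmas \ref{lemPF} and \ref{lemM} now give
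$$\Hilb(M)=t^{d-\ell+1}x\,\frac{\partial T}{\partial x}(x,1/t), \qquad \Hilb(M\cap SE)=t^{d-\ell+1}T(x,0).$$
Their difference is the formula in (1).

By Theorem \ref{thmB} for $q=1$ and Lemma \ref{lemM},
$$D(\A)=M\oplus\bigoplus_Xf_{2X}\,\C[X]\otimes Z^1(\bA_X).$$
Applying \eqref{eqZ1} to each $\bA_X$, we get
$$\Hilb(D(\A))=\Hilb(M)+\sum_X\frac{t\Hilb(P_X^-)+t^{d-m_X}\Hilb(Q(\bA_X))}{(1-t)^{\dim X}}.$$
On the other hand, Lemmas \ref{lemPF} and \ref{lemM} give
$$\Hilb(SE)=\Hilb(M\cap SE)+\sum_X\frac{t\Hilb(P_X^-)}{(1-t)^{\dim X}}.$$
Subtracting and using \eqref{eqrk2}, we obtain (2).
\qed

\subsection{The proof of Corollary \ref{corH}}
Consider the term of a flat $X$ in Theorem \ref{thmH} (2), and apply Theorem \ref{thmA} to $\bA_X$. This term is zero if $\Sigma(\bA_X)=0$. Otherwise, if $X\neq0$, it has positive coefficients in all degrees $\geq d-\codim X-1$, and if $X=0$, it is a polynomial of degree $d-\ell-1$. This proves (1) and (2).

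For (3), let $\B,\B'$ be Ziegler's arrangements of $9$ lines. They have isomorphic lattices, while $D_0(\B)_5\neq0$ and $D_0(\B')_5=0$, see \cite{Zi} and \cite[Section 2]{Dim}. Theorem \ref{thmA} gives $Q(\B')=0$. By Theorem \ref{thmH},
$$\Hilb(D(\B))-\Hilb(D(\B'))=\Hilb(Q(\B)),$$
which is a polynomial of degree $5$. Let $\A$ be obtained by viewing $\B$ in $\C^\ell$ and adding the hyperplanes $x_a=0$ for $4\leq a\leq\ell$. Then $d-\ell-1=5$ and $D(\A)=S\cdot D(\B)\oplus\bigoplus_{a\geq4}Sx_a\partial_a$. If $\A'$ is defined in the same way from $\B'$, then
$$\Hilb(D_0(\A))-\Hilb(D_0(\A'))=\frac{\Hilb(Q(\B))}{(1-t)^{\ell-3}}.$$
This series has positive coefficients in all degrees $\geq5$.
\qed

\begin{ex}
The braid arrangement of rank $3$ has $d=6$ and $\Hilb(Q)=t^2$. Let $\A$ be the braid arrangement of rank $4$, so that $d=10$ and $\Hilb(D_0(\A))=(t^2+t^3+t^4)/(1-t)^4$. Its Tutte polynomial is that of the complete graph $K_5$, and
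$$x\frac{\partial T}{\partial x}(x,y)-T(x,0)=3x^4+12x^3+(11+20y)x^2+(20y+15y^2+5y^3)x.$$
Five points of $\A$ have the braid arrangement of rank $3$ as localization, and each of them contributes $t^6/(1-t)$ in Theorem \ref{thmH} (2). The other ten points contribute nothing. We get the following table.
$$
\begin{array}{l|cccccccc}
j&2&3&4&5&6&7&8&9\\ \hline
\dim D_0(\A)_j&1&5&15&34&65&111&175&260\\
\dim \Dl(\A)_j&0&0&5&20&60&106&170&255\\
\text{terms of the points}&0&0&0&0&5&5&5&5\\
\dim Q(\A)_j&1&5&10&14&0&0&0&0
\end{array}
$$
Thus \eqref{eqA} holds from $j=6=d-\ell$ on and fails for $2\leq j\leq 5$. The derivations $\tilde D_p$ alone span $D_0(\A)_j$ for no $j\geq2$.
\end{ex}

\section{Residues and the proof of Theorem \ref{thmL}}

In this section $\ell=3$. Let $\Gamma$ be the bipartite graph whose vertices are the lines and the multiple points of $\A$, with an edge $(i,p)$ whenever $p\subset H_i$. Orient the edges from lines to points. The cycle space $K$ of $\Gamma$ then consists of the families of complex numbers $(c_{i,p})$ such that $\sum_pc_{i,p}=0$ for each $i$ and $\sum_ic_{i,p}=0$ for each $p$.

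For $g\in W=P(\A)_{d-3}$, the form $\omega_g=g\,dx_1\wedge dx_2\wedge dx_3/f$ is a linear combination of the forms
$$\omega_{abc}=\frac{d\al_a}{\al_a}\wedge\frac{d\al_b}{\al_b}\wedge\frac{d\al_c}{\al_c},$$
where $H_a,H_b,H_c$ form a triangle in $\PP^2$. Take the residue of $\omega_g$ along the plane $H_i\subset\C^3$, and then along the vector line $p\subset H_i$. The result is $c_{i,p}(g)\,du/u$, where $u$ is a linear coordinate on $p$ and $c_{i,p}(g)\in\C$. The following is a form of the classical description of the top degree of the Orlik--Solomon algebra, see \cite{OT}.

\begin{lem}\label{lemR}
The map $g\mapsto(c_{i,p}(g))$ is an isomorphism $W\to K$. Moreover, $\al_i$ divides $g$ if and only if $c_{i,p}(g)=0$ for all $p\subset H_i$.
\end{lem}

\proof
The residue of $\omega_g$ along $H_i$ is a $2$-form on $H_i$, invariant under dilations, with at most simple poles along the vector lines $p$. If all the $c_{i,p}(g)$ vanish, then it is a polynomial form, and hence it is zero. So $\al_i$ divides $g$. The converse is clear. Since $\deg g<d$, it also follows that our map is injective.

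The residues of $\omega_{abc}$ are alternately $1$ and $-1$ on the edges of the hexagon in $\Gamma$ formed by the sides and the vertices of the triangle, and they are $0$ elsewhere. So the image of our map is the subspace of $K$ spanned by these hexagons. For each multiple point $p$ not on $H_1$, choose a line $H_{i(p)}$ through it. The edges $(i,p)$ with $p\subset H_1$, together with the edges $(i(p),p)$, form a spanning tree of $\Gamma$. The fundamental cycle of any other edge $(i,p)$ is the hexagon of the triangle $H_1,H_i,H_{i(p)}$. Hence the hexagons span $K$.
\endproof

\subsection{The proof of Theorem \ref{thmL}}
The natural surjection $D_0(\A)/\Dl(\A)\to Q(\A)$ is an isomorphism, since both sides have the same Hilbert series by Theorem \ref{thmH} (2).

Let $j\leq d-3$. By Lemma \ref{lemM} we have $(M\cap SE)_j=0$. The spaces $P_X$ with $\dim X\geq2$ live in degrees $\geq d-1$, so Lemma \ref{lemPF} (2) gives $(f_{2p}S)_j=(\C[p]P_p)_j$. Using Lemma \ref{lemM} again, we find
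\begin{equation}\label{eqsum}
\Dl(\A)_j=\bigoplus_pS_{j+m_p-d}\tilde D_p \quad\text{for } j\leq d-3.
\end{equation}

By Lemma \ref{lemR}, an element $\xi\in\Sigma(\A)$ is the same as a family $(\xi_{i,p})\in K\otimes\Lambda^2V$ with $\iota_{\al_i}\xi_{i,p}=0$ for all the edges. This last condition means that $\xi_{i,p}=\rho_{i,p}\,\iota_{\al_i}(\partial_1\wedge\partial_2\wedge\partial_3)$ for some $\rho_{i,p}\in\C$. The equations of $K$ become
\begin{equation}\label{eqrho}
\sum_i\rho_{i,p}\otimes\al_i=0 \text{ for each } p, \qquad \sum_p\rho_{i,p}=0 \text{ for each } i.
\end{equation}
Moreover, $\al_i$ divides $\xi$ if and only if $\rho_{i,p}=0$ for all $p$.

A linear map $\phi:S_k\to\Sigma(\A)$ is therefore a solution of \eqref{eqrho} with $\rho_{i,p}\in S_k^*=\Sym^kV$. The first condition in \eqref{eqphi} says that $\rho_{i,p}$ vanishes on $\al_iS_{k-1}$, i.e. that $\rho_{i,p}\in\Sym^kH_i$. The second one then holds automatically. Indeed, as we saw in the proof of Theorem \ref{thmA}, it expresses the vanishing of an element of $C^3$, and $C^3=0$ for $\ell=3$. So Theorem \ref{thmA} gives, for all $k\geq0$,
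$$Q(\A)_{d-4-k}\cong\ker\Big(\bigoplus_pR_p^k\to\bigoplus_i\Sym^kH_i\Big).$$
Together with \eqref{eqsum}, this proves (1).

The claim (2) follows from the case $k=0$ and Theorem \ref{thmA} (2). For the numerical condition, note that all the $R_p^0$ lie in the space of linear relations among $\al_1,\ldots,\al_d$, which has dimension $d-3$.
\qed

\section{The proof of Theorem \ref{thmC}}

The arrangement $\CC_n$ is the cone over the extended Catalan arrangement of type $A_2$. It is known to be free with exponents $(1,3n+1,3n+2)$, see \cite{Yo}. Hence $d_1=3n+1$, and we have to compute $N$.

In the affine plane $z=1$ we set $u_1=-x-y$, $u_2=x$, $u_3=y$, so that $u_1+u_2+u_3=0$. The affine lines of $\CC_n$ are $u_i=k$, with $k$ an integer and $|k|\leq n$. There are three multiple points at infinity. The other multiple points are the lattice points having at least two coordinates $u_i$ in $[-n,n]$. Those with $|u_1|>n$ are the lattice points of the two triangles
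$$\Delta^+=\{u_2\geq-n,\ u_3\geq-n,\ u_2+u_3\leq-n-1\} \quad\text{and}\quad \Delta^-=-\Delta^+.$$
In the coordinates $(u_2,u_3)$ these are right triangles with $n$ lattice points on each leg. They lie in the open negative quadrant and in the open positive quadrant, respectively.

\subsection{The upper bound}
Take the $2n+1$ lines $u_1=k$ with $|k|\leq n$, and the $2(n-1)$ lines $u_2=-k$ and $u_3=k$ with $2\leq k\leq n$. Since $n\geq2$, they contain the three points at infinity. The only multiple points they miss are $(u_2,u_3)=(-1,-n)$ and $(n,1)$. Adding the line through these two, we get $N\leq4n$.

\subsection{The lower bound}
Let $\LL$ be a set of lines covering the multiple points. We show that $|\LL|\geq4n$. A complex line meets the real affine plane in a real line or in at most one point. So, if it contains no side of a given real convex polygon, it meets the boundary of that polygon in at most two points.

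\medskip

\noindent{\bf Case 1:} For some $i$, all the lines $u_i=k$ with $|k|\leq n$ are in $\LL$.

By symmetry we take $i=1$. These $2n+1$ lines miss $\Delta^\pm$. If the horizontal or the vertical line through the right angle of $\Delta^+$ is in $\LL$, delete the lattice points on that line. This leaves a smaller triangle of the same shape, possibly a point or the empty set. Repeat this as long as possible, and do the same for $\Delta^-$. We end with two triangles having $s\geq0$ and $s'\geq0$ lattice points on each leg. The process uses $2n-s-s'$ new lines of $\LL$, and none of them meets the two final triangles.

The legs of the final triangles contain at least $(2s-1)+(2s'-1)$ lattice points. A line of $\LL$ contains at most two of these. This is clear if it meets only one of the triangles, since it meets each leg at most once. If it meets both, then it has a finite positive slope, and so it meets the union of the two legs of each triangle at most once. Therefore
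$$|\LL|\geq(2n+1)+(2n-s-s')+(s+s'-1)=4n.$$

\medskip

\noindent{\bf Case 2:} For each $i$, some line $u_i=k$ with $|k|\leq n$ is not in $\LL$.

Let $a_i\leq b_i$ be the smallest and the largest such $k$, and set
$$w_i=b_i-a_i\leq2n, \qquad a=-\sum_ia_i, \qquad b=\sum_ib_i .$$
Then $w_1+w_2+w_3=a+b$. Using the symmetry $u\mapsto-u$, we may assume that $a\leq b$.

Suppose first that $b\geq2n$. The triangle $\{u_i\leq b_i,\ i=1,2,3\}$ has $3b$ lattice points on its boundary. They are multiple points, since at most one of their coordinates can be $<-n$. The sides of this triangle are not on lines of $\LL$, and the $3n-b$ lines $u_i=k$ with $b_i<k\leq n$ are in $\LL$ and miss it. Hence
$$|\LL|\geq3n-b+\frac{3b}2\geq4n.$$

Suppose now that $b<2n$, and put $\mu=a+b-2n$. The lines $u_i=k$ with $|k|\leq n$ and $k\notin[a_i,b_i]$ are in $\LL$, and their number is $\sum_i(2n-w_i)=4n-\mu$. So we may assume that $\mu>0$, and then $b\geq a>\mu$. These lines miss the convex lattice polygon
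$$\Pi=\{a_i\leq u_i\leq b_i,\ i=1,2,3\},$$
all of whose lattice points are multiple points. It is enough to show that at least $\mu$ lines of $\LL$ meet $\Pi$.

On $\Pi$ the function $u_i-a_i$ ranges from $\max(0,w_i-b)$ to $\min(w_i,a)$. The length of this range is
$$r_i=\min(w_i,\ a,\ a+b-w_i)\geq\min(w_i,\mu).$$
If all the $w_i$ are $\leq\mu$, then $\sum_ir_i\geq a+b\geq2\mu$. If, say, $w_1>\mu$, then $r_1\geq\mu$ and $r_2+r_3\geq\min(w_2+w_3,\mu)=\mu$, because $w_2+w_3=a+b-w_1\geq\mu$. In both cases
$$r_1+r_2+r_3\geq2\mu.$$

Assume that $\Pi$ has dimension two. When we go once around its boundary, $u_i$ has total variation $2r_i$, and each step from a lattice point to the next one changes exactly two coordinates, by $\pm1$. So the boundary has $r_1+r_2+r_3\geq2\mu$ lattice points. The sides lie on the lines $u_i=a_i$ and $u_i=b_i$, which are not in $\LL$. Hence at least $\mu$ lines of $\LL$ meet $\Pi$.

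Otherwise $\Pi$ is a segment on one of these six lines. It has $1+(r_1+r_2+r_3)/2>\mu$ lattice points, and a line of $\LL$ contains at most one of them. This completes the proof.
\qed

\begin{rk}
The first counterexample in this family is $\CC_3$, which has $22$ lines, $d_1=10$ and $N=12$. Theorem \ref{thmC} shows that a general bound of the form $N\leq c\,d_1+c'$ requires $c\geq4/3$. We do not know the best constant $c$.
\end{rk}

\end{document}
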